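\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\def\mc{\mathcal}
\def\p{\partial}
\def\eps{\varepsilon}
\def\DD{\mathbb D}

\begin{document}

\title{Incomplete extremal metrics on stable toric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson conjectured that the complement of the divisor in a stable toric pair carries a complete extremal metric. In every dimension $n\ge4$ we construct a uniformly stable pair, with smooth divisor, whose complement carries an incomplete extremal metric and no complete toric extremal metric of finite energy. For large $n$ the examples are polarized.
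\end{abstract}

\maketitle

\section{\bf Introduction}

The Yau-Tian-Donaldson conjecture relates extremal K\"ahler metrics to $K$-stability. For compact manifolds the picture is now fairly clear. Building on the estimates of Chen-Cheng \cite{CC}, Li-Lian-Sheng \cite{LLS} proved the filtration version for toric manifolds and homogeneous toric bundles. General correspondences were obtained by Boucksom-Jonsson \cite{BJ} and Darvas-Zhang \cite{DZ}, and Trusiani \cite{Tr} proved the uniform version. Liu \cite{Liu} showed that $K$-polystability alone is not sufficient (see also \cite{TZ}).

Donaldson's toric program has a second part, which concerns the unstable case. An unstable polytope should split into semistable pieces, whose new facets carry zero boundary measure. A stable piece should carry a complete extremal metric on the complement of the corresponding divisor (\cite[Conjecture 7.2.3]{D1}, see \cite[Section 1]{AAS}). For one facet the statement is as follows.

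\begin{conjecture}[Donaldson]\label{conj}
Let $(M,\omega)$ be a compact toric manifold with Delzant polytope $\Delta$, and let $Z$ be the divisor of a facet $F$. If $(\Delta,F)$ is stable, then $M\setminus Z$ admits a complete toric extremal metric.
\end{conjecture}

Apostolov-Auvray-Sektnan \cite{AAS}, using work of Apostolov-Calderbank-Gauduchon and of Dixon, confirmed this for quadrilaterals. They also found that the metric need not be of Poincar\'e type, a class for which Sz\'ekelyhidi \cite{Sz} and Auvray \cite{Au} had identified further obstructions. Their metrics are still complete. For negative K\"ahler-Einstein metrics on limits of canonically polarized manifolds, Song proved that the non-klt locus lies at infinite distance (see \cite{FS} and its references).

We show that completeness can fail, even under the uniform stability condition that repairs the compact conjecture. A toric metric has \emph{finite energy} if its symplectic potential is integrable.

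\begin{theorem}\label{main}
For every $n\ge4$ there are an $n$-dimensional compact toric manifold $(M,\omega)$ and a smooth irreducible toric divisor $Z$ such that:
\begin{itemize}
\item[(1)] $(\Delta,F)$ is uniformly relatively $K$-polystable;
\item[(2)] $M\setminus Z$ carries a toric extremal metric of finite energy, in which a torus-invariant curve reaches $Z$ at finite distance;
\item[(3)] $M\setminus Z$ carries no complete toric extremal metric of finite energy.
\end{itemize}
For all sufficiently large $n$ one can take $[\omega]=2\pi c_1(L)$ with $L$ ample.
\end{theorem}

Part (3) makes no assumption on the curvature or on an asymptotic model. It rests on the argument for the following result, which holds for every pair $(\Delta,F)$. The notation is explained in Section \ref{S2}.

\begin{theorem}\label{uniq}
Let $u$ be the potential of a complete toric extremal metric on $M\setminus Z$, with scalar curvature $A$. Then $u^{ij}\in L^1(\Delta)$ and
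\begin{equation}\label{ibp}
\int_\Delta u^{ij}v_{ij}\,d\xi=\mc L_A(v)\qquad\text{for all }v\in C^\infty(\bar\Delta).
\end{equation}
Up to affine functions there is at most one such $u$ of finite energy.
\end{theorem}

The examples are obtained by gluing. We choose the K\"ahler class so that the natural cusp model along $Z$ degenerates: it contracts an invariant curve transverse to $Z$ to the vertex of a scalar-flat cone. The true solution resolves this vertex. The size of the resolution is determined by a linear ordinary differential equation. We arrange that it is positive and decays like a power of the moment coordinate, so the curve has finite length.

\begin{remark}
In our examples $Z=\mathbb P^2\times(\mathbb P^1)^{n-3}$, so the divisor itself is cscK. The extremal function of the pair is not constant on $F$, so the conjecture of \cite{AAS} on metrics of Poincar\'e type is not contradicted. We do not decide Conjecture \ref{conj} in dimensions two and three, and (3) does not address potentials of infinite energy. Potentials with logarithmic growth along $F$, as for a cusp, have finite energy.
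\end{remark}

Section \ref{S2} fixes notation, and Section \ref{S3} proves Theorem \ref{uniq}. The manifolds are defined in Section \ref{S4}. We construct an approximate solution in Section \ref{S5} and invert its linearized operator in Section \ref{S6}. Theorem \ref{main} is proved in Section \ref{S7}.

\section{\bf Preliminaries}\label{S2}

Let $\Delta=\{l_0>0,\dots,l_d>0\}\subset\mathbb R^n$ be a Delzant polytope, where the $l_i$ have primitive normals, and let $F=\bar\Delta\cap\{l_0=0\}$. In Sections \ref{S2} and \ref{S3} we assume $0\in\Delta$. A convex function is \emph{normalized} if $u\ge u(0)=0$. We write $\nabla^2$ for the Euclidean Hessian and sum over repeated indices.

\subsection{Toric metrics on $M\setminus Z$}
By a toric metric on $M\setminus Z$ we mean a torus-invariant K\"ahler metric compatible with $\omega$. By the theory of Guillemin and Abreu \cite{Gui,Ab}, it is given by a symplectic potential $u$ such that $u-\sum_{i\ge1}l_i\log l_i$ is smooth on $\bar\Delta\setminus F$, and $u$ has positive definite Hessian on $\Delta$ and on the interior of each face not contained in $F$. We denote this class by $\mathbf S(\Delta,F)$. Nothing is required along $F$. The scalar curvature is
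$$\mc S(u)=-(u^{ij})_{ij},\qquad (u^{ij})=(\nabla^2u)^{-1},$$
and the metric is extremal when $\mc S(u)$ is affine. The condition $u\in L^1(\Delta)$ says that the K\"ahler potential lies in the finite energy class $\mc E^1$ (see \cite{Gue}).

\subsection{Stability}
Let $d\sigma$ be Donaldson's boundary measure \cite{D1}, and put
$$\mc L_A(v)=\int_{\p\Delta\setminus F}v\,d\sigma-\int_\Delta Av\,d\xi .$$
There is a unique affine $A$ for which $\mc L_A$ vanishes on affine functions. It is called the \emph{extremal function} of $(\Delta,F)$.

\begin{defn}
Let $A$ be the extremal function. The pair $(\Delta,F)$ is \emph{stable} if $\mc L_A(v)>0$ for all non-affine piecewise linear convex $v$. It is \emph{uniformly relatively $K$-polystable} if there is $\lambda_0>0$ such that
$$\mc L_A(v)\ge\lambda_0\Big(\int_{\p\Delta\setminus F}v\,d\sigma+\int_\Delta v\,d\xi\Big)$$
for all normalized convex $v\in C(\bar\Delta)$.
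\end{defn}

\begin{lemma}\label{stab}
Suppose that $u\in\mathbf S(\Delta,F)$ satisfies \eqref{ibp} with $A$ affine, and that $\nabla^2u\le C\operatorname{dist}(\cdot,\p\Delta)^{-2}I$. Then $(\Delta,F)$ is uniformly relatively $K$-polystable.
\end{lemma}

\begin{proof}
Let $v\ge0$ be smooth and convex. By \eqref{ibp},
$$\int_\Delta\operatorname{dist}(\cdot,\p\Delta)^2\,v_{ii}\,d\xi\le C\mc L_A(v).$$
On a ball $B_R(0)\Subset\Delta$, convexity gives $\int_{B_R}v_{ii}\ge R^{-1}\int_{\p B_R}(v-v(0))$. Hence $v+|\nabla v|\le C(\mc L_A(v)+v(0))$ on $B_{R/4}$. For $z\in\p\Delta$ and a fixed small $r_0$, the function $g(r)=v(rz)$ satisfies
$$\int_{r_0}^1g\,dr\le g(r_0)+|g'(r_0)|+\frac12\int_{r_0}^1(1-r)^2g''\,dr .$$
Integration over $z$ gives $\int_\Delta v\le C(\mc L_A(v)+v(0))$. The boundary integral equals $\mc L_A(v)+\int Av$, so it obeys the same bound. The lemma follows by uniform approximation.
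\end{proof}

\section{\bf Complete metrics and convex functions}\label{S3}

In this section $u\in\mathbf S(\Delta,F)$ is normalized and $\mc S(u)=A$ is affine. A function is called DC if, locally in $\Delta$, it is a difference of convex functions.

\begin{lemma}\label{weak}
Let $\zeta\in C(\bar\Delta)$ be DC and vanish near $F$. Suppose $u^{ij}\zeta_{ij}\ge G$ as measures in $\Delta$, where $G$ is locally integrable with integrable negative part. Then $\mc L_A(\zeta)\ge\int_\Delta G$.
\end{lemma}

\begin{proof}
Let $\vartheta$ increase smoothly from $0$ to $1$ on $[1,2]$, and put $\vartheta_s=\prod_{i\ge1}\vartheta(l_i/s)$. Near a facet $\{l=0\}\ne F$ we have $u^{ij}\p_il=lV^j$, with $V$ smooth and $V(l)=1$ on the facet. Since $\int(2\vartheta'+y\vartheta'')dy=1$, the measures $(\vartheta_su^{ij})_{ij}d\xi$ converge weakly to $d\sigma-A\,d\xi$ on $\bar\Delta\setminus F$ as $s\to0$. Now pass to the limit in $\int\zeta(\vartheta_su^{ij})_{ij}\ge\int\vartheta_sG$.
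\end{proof}

\begin{defn}
We call $u$ \emph{admissible} if there are continuous DC functions $V_k\ge0$ on $\bar\Delta\setminus F$ and functions $G_k\ge0$ such that $V_k\ge1$ near $F$, $V_k\to0$ pointwise, and
$$u^{ij}(V_k)_{ij}\le G_k\ \text{ on }\{V_k<1\},\qquad\int_\Delta G_k\to0 .$$
\end{defn}

\begin{lemma}\label{adm}
If $u$ is admissible, then $u^{ij}\in L^1$ and \eqref{ibp} holds. Two admissible extremal potentials of finite energy differ by an affine function.
\end{lemma}

\begin{proof}
Let $v$ be smooth with $0<v\le K$, and put $\zeta_k=(v-KV_k)_+$. By Kato's inequality,
$$u^{ij}(\zeta_k)_{ij}\ge1_{\{\zeta_k>0\}}u^{ij}v_{ij}-KG_k .$$
For $v=1+|\xi|^2$, Lemma \ref{weak} and Fatou's lemma give $u^{ij}\in L^1$. For general $v>0$, dominated convergence then gives
$$T(v):=\mc L_A(v)-\int u^{ij}v_{ij}\ge0 .$$
So $T$ is a positive measure. It is supported on $F$ by Lemma \ref{weak}. Choose smooth convex functions $v$ of $l_0$ with $0\le v\le1$, equal to $1$ on $F$, whose supports shrink to $F$. Then $T(F)=T(v)\le\mc L_A(v)\to0$. This proves \eqref{ibp}. In particular $A$ is the extremal function.

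The same argument for $(K-u-KV_k)_+$ gives $\mc L_A((K-u)_+)\ge-n|\Delta|$, that is, $\mc L_A(\min(u,K))\le n|\Delta|$. If $u\in L^1$, it follows that $\mc L_A(u)\le n|\Delta|$.

Let $\tilde u$ be a second admissible extremal potential of finite energy. Apply \eqref{ibp} for $\tilde u$ to $v(\xi)=u(s\xi)$ and let $s\uparrow1$. We get $\int\tilde u^{ij}u_{ij}\le n|\Delta|$, and likewise with $u$ and $\tilde u$ exchanged. But $\tilde u^{ij}u_{ij}+u^{ij}\tilde u_{ij}\ge2n$, with equality only where the Hessians agree.
\end{proof}

The next proof uses the truncation $u_h$ of \cite[Section 3]{LLS}.

\begin{lemma}\label{complete}
If the metric of $u$ is complete, then $u$ is admissible.
\end{lemma}

\begin{proof}
Extend $u$ to $F$ by radial limits, so that it is lower semi-continuous. Put $f=\langle\xi,\nabla u\rangle-u$ and
$$u_h=\sup\{\ell:\ \ell\text{ affine},\ \ell\le u,\ \ell(0)\ge-h\}.$$
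The function $u_h$ is convex and Lipschitz. Along a ray write $g(r)=u(rz)$. Then $f=rg'-g$ is increasing, with $f'=rg''$. On this ray $u_h$ equals $u$ until $f$ reaches $h$, and afterwards it follows the tangent line. Set
$$V_k=\frac uk+\sum_{j\ge k}2^{j/2}(u-u_{2^j}).$$
On a compact star-shaped subset of $\bar\Delta\setminus F$, the function $u$ is H\"older continuous and $f(r\xi)\le C+C|\log(1-r)|$. So $u-u_h\le Ce^{-h/C}$ there. Hence $V_k$ is continuous on $\bar\Delta\setminus F$ and tends to zero. In $\Delta$ the sum is locally finite.

Since $u_h$ is convex, on $\{V_k<1\}$ we have
$$u^{ij}(V_k)_{ij}\le G_k:=\frac nk+n\sum_{j\ge k}2^{j/2}1_{\{f\ge2^j,\ u\le k\}} .$$
Where $f\ge h$ we have $g'\ge h$. So $|\{f\ge h,\ u\le k\}|\le Ck/h$, and $\int G_k\to0$.

By lower semi-continuity it remains to show that $V_k=\infty$ on $F$. Suppose $V_k(z)<\infty$ for some $z\in F$. We show that the ray to $z$ has finite length $\int_0^1\sqrt{g''}dr$, which contradicts completeness. This is clear if $f$ is bounded on the ray. Otherwise define $r_j$ by $f(r_jz)=2^j$. Then $\int_{r_j}^{r_{j+1}}g''$ is comparable to $2^j$, and for $j>k$,
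$$(1-r_j)2^{j-1}\le\int_{r_{j-1}}^1(1-r)g''dr=(u-u_{2^{j-1}})(z)\le C2^{-j/2}.$$
By the Cauchy-Schwarz inequality, the length over $[r_j,r_{j+1}]$ is at most $C2^{-j/4}$. This is summable.
\end{proof}

Lemmas \ref{adm} and \ref{complete} prove Theorem \ref{uniq}.

\section{\bf The toric bundles}\label{S4}

\subsection{The generalized Abreu equation}
Let $n=r+3$ with $r\ge1$. Let $N,k_1,\dots,k_r$ be positive integers and let $e>0$. Put $\tau=\xi_1+\xi_2$ and define $\Delta$ by
\begin{gather*}
\xi_1>0,\qquad\xi_2>0,\qquad\tau<1,\qquad0<\xi_3<N(e+\tau),\\
0<z_j<b_j:=k_j\big(rN^2/8+\xi_3\big),\qquad1\le j\le r .
\end{gather*}
This is the Delzant polytope of a tower of $\mathbb P^1$-bundles over $\mathbb P^2$. We take $F=\{\xi_3=0\}$ and set
$$c=1/N,\qquad\eps=8c,\qquad x=c\xi_3,\qquad p=(1+\eps x/r)^r,\qquad\DD=\tau p .$$
The number $c$ will be small. All constants below are independent of $c$, $r$ and the $k_j$, unless stated otherwise.

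Let $P=\{0<\tau<1,\ 0<x<e+\tau\}$. We also write $F$ for its edge $x=0$. Consider potentials on $\Delta$ of the form
\begin{equation}\label{lift}
u(\tau,x)+\sum_{i=1}^2\xi_i\log\frac{\xi_i}\tau+\sum_{j=1}^r\Big(z_j\log\frac{z_j}{b_j}+(b_j-z_j)\log\frac{b_j-z_j}{b_j}\Big).
\end{equation}
Such a potential lies in $\mathbf S(\Delta,F)$ if $u$ satisfies the corresponding conditions on $\bar P\setminus F$ for the three functions $\tau$, $1-\tau$ and $(e+\tau-x)/c$. By the generalized Abreu formula for bundles over a product of copies of $\mathbb P^1$ (see \cite{D2,LLS}), its scalar curvature is
$$\mc S(u)=\frac2\tau+\sum_j\frac2{b_j}-\frac1\DD(\DD u^{ij})_{ij},$$
where the derivatives are now taken in $(\tau,x)$.

We have $\sum2/b_j=(\text{affine})+\kappa x^2/(1+\eps x/r)$, where
\begin{equation}\label{kappa}
\kappa=1024\,c^4r^{-3}\sum_j1/k_j .
\end{equation}
Given two numbers $\gamma$ and $K$, we can therefore define an affine function $A$ by
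\begin{gather*}
\hat A:=A-\sum_j\frac2{b_j}=A_0(\tau)+Kx-\frac{\kappa x^2}{1+\eps x/r},\\
A_0=-4-8\gamma+\frac{40+20\gamma}3\,\tau .
\end{gather*}
On functions of $(\tau,x)$, the functional $\mc L_A$ is a positive multiple of
$$\mc L(v)=\int_P\Big(\frac2\tau-\hat A\Big)v\,\DD\,d\tau dx+\int_{\tau=1}v\,\DD\,dx+c\int_{x=e+\tau}v\,\DD\,d\tau .$$

\subsection{The choice of the K\"ahler class}

\begin{lemma}\label{par}
For small $c$, the equations $\mc L(1)=\mc L(\tau)=\mc L(x)=0$ have a solution with
$$\gamma=c+O(c^2),\qquad K=\tfrac{118}9c+O(c^2),\qquad e=\tfrac14c+O(c^2).$$
For fixed small $c$ and all sufficiently large $r$, the $k_j$ can be chosen so that $e$ is rational.
\end{lemma}

\begin{proof}
Put $q(v)=2\int_0^1v\,d\tau+v(1)-\int_0^1A_0\tau v\,d\tau$. Then
$$q(1)=\tfrac{5+16\gamma}9,\qquad q(\tau)=\gamma,\qquad q(\tau^2)=\tfrac23\gamma,\qquad q(\tau^3)=\tfrac7{90}+O(\gamma).$$
Regard $\gamma,K,e,c,\kappa$ as independent variables and integrate first in $x$. The three equations hold when all five vanish, and their linear parts are
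\begin{align*}
\gamma+\tfrac59e-\tfrac18K&=-\tfrac12c-\tfrac1{15}\kappa,\\
\tfrac23\gamma-\tfrac1{10}K&=-\tfrac13c-\tfrac7{180}\eps-\tfrac1{18}\kappa,\\
\tfrac13\gamma-\tfrac1{15}K&=-\tfrac13c-\tfrac7{270}\eps-\tfrac1{24}\kappa .
\end{align*}
The implicit function theorem applies uniformly in $r$. It gives the first claim, together with $\p e/\p\kappa=-3/400+O(c)$.

Now fix $c$, and replace $\sum1/k_j$ in \eqref{kappa} by a variable $s\in[1/4,1/2]$. Then $e$ covers an interval of length at least $c^4r^{-3}/C$. Choose $s$ so that $e$ is rational, with denominator at most $C(c)r^3$. For this $e$, the three equations form a linear system for $(\gamma,K,\kappa)$. It is nonsingular because $\p e/\p\kappa\ne0$. Its coefficients are integrals of polynomials of degree at most $r+4$, and they are rational numbers of height at most $\exp(C(c)r\log r)$. So $s$ is rational, with a height bound of the same form.

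By a theorem of Vose \cite{V}, a fraction in $(0,1)$ with denominator $Q$ is a sum of at most $C\sqrt{\log Q}$ unit fractions. For large $r$ this writes $s$ as a sum of at most $r$ unit fractions. Using $\frac1k=\frac1{2k}+\frac1{2k}$ we obtain exactly $r$ of them.
\end{proof}

From now on $\gamma,K,e$ are given by Lemma \ref{par}.

\section{\bf The approximate solution}\label{S5}

We use the Calabi ansatz (see \cite{HS}) with slowly varying parameters, as in the adiabatic method of \cite{Fi}.

\subsection{Ruled coordinates}
Let $\delta$ be a bounded positive smooth function on $(0,1]$ with $\int_0^1\delta=e$. Put
$$X(t,\tau)=t\tau+\int_0^t\delta,\qquad\rho=X_t=\tau+\delta(t),\qquad m=\tau\rho p,\qquad D=t\p_t .$$
The segments $x=X(t,\tau)$ sweep out $P$, from $F$ at $t=0$ to the top edge at $t=1$. We use $(t,\tau)\in(0,1]\times[0,1]$ as coordinates. Then $\DD\,d\tau dx=m\,d\tau dt$, and the components of $\nabla^2v$ are
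\begin{equation}\label{hess}
v_{;\tau\tau}=v_{\tau\tau},\qquad v_{;\tau t}=\rho(v_t/\rho)_\tau,\qquad v_{;tt}=\rho(v_t/\rho)_t .
\end{equation}

Given functions $\theta(t)$ and $f(t,\tau)$, consider
\begin{equation}\label{u1}
u_1=\int_t^{1/2}\frac{X(s,\tau)-x}{s^2\theta(s)}\,ds+f(t,\tau).
\end{equation}
The first term has Hessian $\rho\,dt^2/(t^2\theta)$. Set
$$\phi=\frac1{f_{\tau\tau}},\qquad\psi=\frac{Df}\rho,\qquad B=D\psi-\psi-\rho\phi\psi_\tau^2,\qquad H=1+\theta B .$$
Inverting the Hessian gives
\begin{equation}\label{inv}
u_1^{tt}=\frac{t^2\theta}{\rho H},\qquad u_1^{\tau t}=-\frac{t\theta\phi\psi_\tau}H,\qquad u_1^{\tau\tau}=\phi+\frac{\theta\rho\phi^2\psi_\tau^2}H .
\end{equation}
Taking the adjoint of \eqref{hess}, we find that the error $R=m(\mc S(u_1)-A)$ is
\begin{equation}\label{R}
\begin{split}
R={}&2\rho p-\hat Am-(mu_1^{\tau\tau})_{\tau\tau}+2(D+1)\Big[\frac1\rho\Big(\frac{\rho m\theta\phi\psi_\tau}H\Big)_\tau\Big]\\
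&-(D+1)\Big[\frac1\rho(D+2)\frac{m\theta}H\Big].
\end{split}
\end{equation}
It is important that no negative power of $\theta$ occurs here.

\subsection{The singular model and its linearization}
Put
$$\beta=\frac{1-\gamma}3,\qquad\phi_0=\tau(1-\tau)\big(\beta+(1-\beta)\tau\big),$$
and choose $f_0(\tau)$ with $f_0''=1/\phi_0$. The function $A_0$ was chosen so that
\begin{equation}\label{model}
2\tau-A_0\tau^2=(\tau^2\phi_0)''+2\gamma\tau .
\end{equation}
This says that the expression \eqref{R} vanishes for $(\delta,p,\hat A,\theta,f)=(0,1,A_0,\gamma,f_0)$.

We linearize \eqref{R} at this point in the direction $(\delta,\ \eps t\tau,\ Kt\tau,\ -\gamma_1t,\ \tilde f)$, where $\gamma_1$ is a constant. Write $\Lambda=D(D+1)$. Using \eqref{model}, we obtain
\begin{equation}\label{lin}
\mc P_0\tilde f+\Big(\frac{2(\tau\phi_0)'}\tau-\gamma(\Lambda-2)\Big)\delta+tG(\tau),
\end{equation}
where
\begin{align*}
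\mc P_0v&=(\tau^2\phi_0^2v_{\tau\tau})_{\tau\tau}+\frac{2\gamma}\tau\big(\tau^3\phi_0(\Lambda v/\tau)_\tau\big)_\tau+\gamma^2\Lambda(\Lambda-2)v,\\
G&=6\gamma_1\tau-4\gamma\eps\tau^2-K\tau^3-2\eps(\tau^2\phi_0)' .
\end{align*}
If $\alpha(t)$ satisfies $\gamma\Lambda\alpha=-\delta$, then \eqref{lin} equals $\mc P_0(\tilde f+\alpha)+tG$.

We fix $\gamma_1$ by the condition $\int_0^1\tau G\,d\tau=0$. Since $\int_0^1\tau^2\phi_0=\frac7{180}+O(c)$, Lemma \ref{par} gives
\begin{equation}\label{sign}
\gamma_1=c+O(c^2),\qquad-\int_0^1G\,d\tau=\tfrac5{18}c+O(c^2).
\end{equation}
Let $a=-12c+O(c^2)$ be the small root of $\beta a(a+1)+4\gamma=0$, and put $\nu=1/(1-a)$. Thus $\nu<1$ and $\nu=1+O(c)$.

Fix $\eta\in(0,1/10]$. In the rest of this section constants may depend on $\eta$, and $c$ is small depending on $\eta$. The functions that we construct do not depend on $\eta$.

\begin{lemma}\label{ode}
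The equation $\mc P_0(tg)+tG=0$ has a solution $g=-\nu y_*\tau^a+g_1(\tau)$, smooth on $(0,1]$, with
$$y_*=\tfrac14+O(c),\qquad|(\tau\p_\tau)^jg_1|\le C_j\,c\,\tau^{1-\eta}\quad(j\ge0).$$
\end{lemma}

\begin{proof}
With $k=\tau g'-g$ we have $\tau\mc P_0(tg)=t\big(\tau^2(\phi_0^2k')'+4\gamma\tau\phi_0k\big)'$. So it suffices to solve
$$(\phi_0^2k')'+4\gamma\frac{\phi_0}\tau k=G_1:=-\frac1{\tau^2}\int_0^\tau sG(s)\,ds .$$
For $k=\tau^ay$ this reads $(\tau^{2a}\phi_0^2y')'+\tau^{2a}Vy=\tau^aG_1$, where
$$V=\tau^{-a}\big(\phi_0^2(\tau^a)'\big)'+4\gamma\phi_0/\tau .$$
By the choice of $a$ and $\gamma_1$, both $V$ and $G_1$ are polynomials that vanish at $0$ and $1$. Their coefficients are $O(c)$. Moreover $\int_0^1\phi_0/\tau=\frac5{18}+O(c)$ and $\int_0^1G_1=-\int_0^1G$, so
$$\int_0^1\tau^{2a}V=\tfrac{10}9c+O(c^2),\qquad\int_0^1\tau^aG_1=\tfrac5{18}c+O(c^2).$$

Given $z\in C[0,1]$, choose the constant $y_*$ so that $W=\tau^aG_1-\tau^{2a}V(y_*+z)$ has integral zero. Define $Tz$ by
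$$(Tz)(0)=0,\qquad(Tz)'=\tau^{-2a}\phi_0^{-2}\int_0^\tau W .$$
We have $|W|\le Cc(1+\|z\|_\infty)\tau^{1+2a}(1-\tau)$. Hence $|(Tz)'|\le Cc(1+\|z\|_\infty)$, and the affine map $T$ is a contraction. Its fixed point gives a solution $y=y_*+z$ with $|z'|\le Cc$ and $y_*=\frac14+O(c)$.

Near $0$ write $\int_0^\tau W=\tau\int_0^1W(s\tau)ds$, and near $1$ rescale $-\int_\tau^1W$ in the same way. Induction then gives $|(\tau\p_\tau)^jz'|\le C_jc$ on $(0,1]$. We take $g_1=-\tau\int_\tau^1s^{a-2}z(s)\,ds$.
\end{proof}

The positivity of $y_*$ is what allows us to resolve the model. The factor $p$ was introduced to obtain this sign.

\subsection{Resolving the model}
Put
$$\delta_0(t)=\big(\gamma\nu^2(\nu+1)y_*t\big)^\nu,\qquad b=-\frac a{\gamma\nu(\nu+1)}=6+O(c).$$
Then $\int_0^1\delta_0=c/4+O(c^2|\log c|)$. We define $\delta=\delta_0+e_1t^2$, where $e_1=O(c^2|\log c|)$ is determined by $\int_0^1\delta=e$. Thus $\delta/\delta_0\to1$ uniformly as $c\to0$. Writing $\mu=\delta/\rho\le1$, we have
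$$ct\le C\delta,\qquad\delta\le Cc,\qquad\delta\le C\mu .$$
With the cut-off $\vartheta$ of Lemma \ref{weak}, define
\begin{equation}\label{f}
\begin{split}
f={}&f_0+\Big(\frac1\beta-1\Big)\Big(\tau\log\frac{\tau+3\delta_0}\tau-3\delta_0\Big)\\
&+\frac{b\delta_0}a\Big(\Big(\frac\tau{\delta_0}+3\Big)^a-1\Big)+\vartheta\Big(\frac\tau{\delta_0}\Big)\,tg_1(\tau).
\end{split}
\end{equation}

For functions of $(t,\tau)$, the notation $v=O(w)$ will now mean $|D^i(\rho\p_\tau)^jv|\le C_{ij}w$ for all $i,j$. We write $v=o(w)$ if each $C_{ij}$ tends to zero with $c$. Put
$$\theta_0=(1-t)\big(\gamma+(\gamma-\gamma_1)t+(c-2\gamma+\gamma_1)t^2\big).$$
For the moment we allow any $\theta$ of the form
\begin{equation}\label{theta}
\theta=\theta_0+\theta_1,\qquad\theta_1=O(\delta^{2-2\eta}),\qquad\theta_1(1)=\theta_1'(1)=0 .
\end{equation}
Then $\theta=c(1-t)(1+o(1))$ and $\theta=\gamma-\gamma_1t+O(\delta^{2-2\eta})$. Also $\theta'(1)=-c$.

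\begin{lemma}\label{err}
The function \eqref{u1} satisfies the boundary conditions on $\bar P\setminus F$. The functions $\phi/(\tau(1-\tau))$, its reciprocal, $\psi$ and $B$ are $O(1)$, and
\begin{equation}\label{metric}
C^{-1}\nabla^2u_1\le\frac{d\tau^2}{\tau(1-\tau)}+\frac{\rho\,dt^2}{ct^2(1-t)}\le C\nabla^2u_1 .
\end{equation}
Moreover $R/\tau=O(\mu^{2-2\eta})$ and $R/\tau=o(\mu^{2-3\eta})$.
\end{lemma}

\begin{proof}
By \eqref{f}, the function $f-\tau\log\tau-(1-\tau)\log(1-\tau)$ is smooth for $t>0$. Since $\theta'(1)=-c$, the integral in \eqref{u1} equals $l\log l$ plus a smooth function, where $l=(e+\tau-x)/c$. For the estimates we treat two regions.

\smallskip
{\bf Region 1:} $\tau\ge Y_0\delta_0$, with $Y_0$ a large constant. Here $f=f_0+\tilde f+O(\delta^2/\tau)$, where
$$\tilde f=\frac{b\delta_0}a\big((\tau/\delta_0)^a-1\big)+tg_1=O(\tau\mu^{1-\eta}).$$
We used $0\le(y^a-1)/a\le\log y$ for $y\ge1$. Since $\phi=\phi_0/(1+\phi_0(f-f_0)_{\tau\tau})$, the bounds for $\phi$, $\psi$ and $B$ follow.

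By \eqref{R}, $R/\tau$ is a smooth function, with uniform bounds, of $\tau$, of the quantities
$$\delta/\tau,\qquad p-1,\qquad\hat A-A_0,\qquad\theta-\gamma,\qquad(f-f_0)/\tau,$$
and of finitely many of their derivatives by $D$ and $\tau\p_\tau$. These quantities are $O(\mu^{1-\eta})$. Up to $O(\mu^{2-2\eta})$ they equal
$$\delta_0/\tau,\qquad\eps t\tau,\qquad Kt\tau,\qquad-\gamma_1t,\qquad\tilde f/\tau .$$
The function $\alpha=b\delta_0/a$ satisfies $\gamma\Lambda\alpha=-\delta_0$, and the definition of $\delta_0$ gives $\tilde f+\alpha=tg$. So the linear term \eqref{lin} vanishes by Lemma \ref{ode}. Taylor's formula gives $R/\tau=O(\mu^{2-2\eta})$.

\smallskip
{\bf Region 2:} $y=\tau/\delta_0\le Y$, with $Y$ fixed and arbitrary. By \eqref{f}, $\psi=O(1)$. As $c\to0$ we have $\tau f_{\tau\tau}\to1+2y/(y+3)$. This convergence is uniform in $t$, with all derivatives in $(\log t,y)$. Hence
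$$\frac\phi{\delta_0}\to\frac{y(y+3)}{3(y+1)},\qquad\frac R{\delta_0}\to2(y+1)-\Big(\frac{y^2(y+3)}3\Big)''=0 .$$
Since $\phi=\tau+O(\tau^2/\delta)$, formula \eqref{R} shows that $R$ vanishes exactly at $\tau=0$. So $R/\tau=o(1)$ in this region.

\smallskip
Taking $Y=Y_0$ gives the first bound for $R$, and letting $Y$ be large gives the second. Finally \eqref{metric} follows from \eqref{inv}, because $\theta=O(c)$.
\end{proof}

\subsection{The error in divergence form}
By \eqref{inv}, integration by parts produces no boundary term at $t=0$. Thus
\begin{equation}\label{Rv}
\int Rv\,d\tau dt=\mc L(v)-\int u_1^{ij}v_{;ij}\,m\,d\tau dt\qquad(v\in C^\infty(\bar P)).
\end{equation}
For an affine function $\ell$ of $(\tau,x)$, put
$$I_t(\ell)=\int_0^t\!\!\int_0^1R\,\ell\,d\tau dt',\qquad J(t)=I_t\big(X(t,\tau)-x\big).$$
Then $I_1=0$ by Lemma \ref{par}.

\begin{lemma}\label{Jzero}
There is a $\theta$ of the form \eqref{theta} for which $J\equiv0$.
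\end{lemma}

\begin{proof}
Apply \eqref{Rv}, by approximation, to $(X(t,\tau)-x)_+$. For $t<1$ this gives
\begin{equation}\label{J}
J(t)=\mc L\big((X(t,\tau)-x)_+\big)-t^2\int_0^1\frac{m\theta}{1+\theta B}\,d\tau .
\end{equation}
The first term does not depend on $\theta$. Since $\mc L$ kills affine functions, this term tends to $0$ as $t\to1$, and its derivative tends to $-c\int m\,d\tau$.

Let $J_0$ correspond to $\theta=\theta_0$. It follows that $J_0(1)=J_0'(1)=0$. Lemma \ref{err} and the bound $\int_0^1\tau\rho^{-2+2\eta}d\tau\le C$ give $J_0=O(t^2\delta^{2-2\eta})$. By \eqref{J}, the equation $J=0$ is
$$\theta_1\int_0^1\frac{m\,d\tau}{(1+\theta_0B)(1+\theta_0B+\theta_1B)}=\frac{J_0}{t^2}.$$
For small $\theta_1$ the integral is close to $1/3$, and its derivatives in $(\log t,\theta_1)$ are bounded. The implicit function theorem gives $\theta_1$ as in \eqref{theta}.
\end{proof}

We fix this $\theta$. From now on, norms of tensors are taken in the metric $\nabla^2u_1$, and $dV=m\,d\tau dt$. For a function $G$ and a symmetric tensor $E$ we write $G=\operatorname{div}^2E$ if
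$$\int Gv\,dV=\int E^{ij}v_{;ij}\,dV$$
for all $v\in C^\infty(\bar P)$ vanishing near $F$. Put
$$w=\mu^{3/2-3\eta}.$$

\begin{lemma}\label{div}
We have $\mc S(u_1)-A=\operatorname{div}^2E_0$, where $\sup|E_0|/w\to0$ as $c\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{err}, $|R|\le\epsilon_c\,\tau\mu^{2-3\eta}$ with $\epsilon_c\to0$. Fix $s\in[1/3,2/3]$, and let $\ell_t$ be the tangent plane of $v$ at the point with coordinates $(t,s)$. Taylor's formula along the segment gives
$$\int_0^1R\,(v-\ell_t)\,d\tau=\int_0^1k\,v_{;\tau\tau}\,d\tau .$$
Here $k$ is the second primitive of $R$ in $\tau$, taken from $0$ when $\tau<s$ and from $1$ when $\tau>s$. So $|k|\le C\epsilon_c\tau^3(1-\tau)^2\mu^{2-3\eta}$. The corresponding tensor has norm at most $C|k|/(m\phi)\le C\epsilon_cw$.

Next, by \eqref{hess},
$$\p_t\ell_t=(\tau-s)\,v_{;\tau t}(t,s)+\big(x-X(t,\tau)\big)\frac{v_{;tt}}\rho(t,s).$$
Since $I_1=0$ and $J=0$,
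$$\int R\,\ell_t\,d\tau dt=-\int_0^1I_t(\p_t\ell_t)\,dt=-\int_0^1I_t(\tau-s)\,v_{;\tau t}(t,s)\,dt .$$
Using $I_1=0$ again, we have $|I_t(\tau-s)|\le C\epsilon_c\,t(1-t)\delta^{2-3\eta}$. Now average both identities over $s$. By \eqref{metric} and $\delta\le Cc$, the second one contributes a tensor of norm at most $C\epsilon_c\delta^{2-3\eta}/\sqrt c\le C\epsilon_cw$.
\end{proof}

\section{\bf Estimates for the linearized operator}\label{S6}

The linearization of $\mc S$ at $u_1$ is
$$\mc Pv=\DD^{-1}\big(\DD\,u_1^{ik}u_1^{jl}v_{kl}\big)_{ij}.$$
Its quadratic form is $\int|\nabla^2v|^2dV$. The geometric constants below come from Lemma \ref{err} with $\eta=1/10$. They do not depend on the smaller $\eta$ that we choose in Lemma \ref{inverse}.

\subsection{Cells}
Define $1=t_0>t_1>\cdots$ by $\int_{t_j}^1dt/(t\sqrt\theta)=j$. Let $\Sigma_j=\{t_{j+1}\le t\le t_j\}$. Its width $d_j=t_j-t_{j+1}$ is comparable to $t_j\sqrt{c(1-t_j+c)}$. Hence
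\begin{equation}\label{slow}
\frac{\delta(t_j)}{\delta(t_k)}\le Ce^{C\sqrt c|j-k|},\qquad\frac{d_j}{d_k}\le C(1+|j-k|)e^{C\sqrt c|j-k|}.
\end{equation}
Let $n_j=\lfloor-\log_2\delta(t_j)\rfloor$. We divide $\Sigma_j$ into the cells
$$Q_{ij}=\Sigma_j\cap\{2^{-i-1}\le\tau\le2^{-i}\}\quad(0\le i<n_j),\qquad Q_{n_jj}=\Sigma_j\cap\{\tau\le2^{-n_j}\}.$$
On $Q=Q_{ij}$ the function $\rho$ is comparable to $\rho_Q=2^{-i}$, and the volume of $Q$ is comparable to $2^{-3i}d_j$. Let $Q'$ be the union of the cells meeting $Q$, and let $Q''$ be the union of those meeting $Q'$.

We use the following affine coordinates on $Q''$. If $Q''$ meets $\tau=1$, let $y_1=(1-\tau)/\rho_Q$, and otherwise let $y_1=\tau/\rho_Q$. If $Q''$ meets the top edge, let $y_2=(e+\tau-x)/(c\rho_Q)$. Otherwise let $y_2$ be $(x-X(t_j,\tau))/(\rho_Qd_j)$ plus a constant which makes it comparable to $1$. By \eqref{hess} and Lemma \ref{err},
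\begin{equation}\label{chart}
u_1/\rho_Q=y_1\log y_1+y_2\log y_2+h+(\text{affine}),
\end{equation}
with uniform bounds for all derivatives of $h$. The Hessian of \eqref{chart} is uniformly equivalent to $dy_1^2/y_1+dy_2^2/y_2$.

We lift $Q''$ by writing $y_i=|\zeta_i|^2$. Here $\zeta_2\in\mathbb C$. We take $\zeta_1\in\mathbb C^2$ when $y_1=\tau/\rho_Q$, and $\zeta_1\in\mathbb C$ otherwise. The potential \eqref{chart} defines a K\"ahler metric on the lift, with uniform smooth bounds, and the rest of $\DD$ is a smooth positive weight. On invariant functions, $\rho_Q^2\mc P$ is the weighted Lichnerowicz operator of this metric. In particular it is uniformly elliptic of order four.

Using H\"older norms on the lift of $Q'$, put
$$[v]_Q=\inf_{\ell\text{ affine}}\|(v-\ell)/\rho_Q\|_{C^{4,1/2}},\qquad|G|_Q=\|\rho_QG\|_{C^{1/2}} .$$
Then $|\nabla^2v|\le C[v]_Q$ on $Q'$. We also write $\langle v\rangle=|v|/\rho+|dv|/\sqrt\rho$. Hardy's inequality in $y_1$ and $y_2$, with the interior Poincar\'e inequality, gives an affine function $\ell_Q$ such that
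\begin{equation}\label{poinc}
\int_{Q'}\langle v-\ell_Q\rangle^2dV\le C\int_{Q''}|\nabla^2v|^2dV .
\end{equation}

Let $\mc H$ be the space of functions which are locally $W^{2,2}$ on the lifts and have $\int|\nabla^2v|^2dV<\infty$, modulo affine functions. It is a Hilbert space, by \eqref{poinc} and G{\aa}rding's inequality.

\subsection{A weighted estimate}
The next lemma is a Caccioppoli inequality with an exponential weight.

\begin{lemma}\label{agmon}
There is a constant $\lambda>0$, independent of $c$ and $\eta$, with the following property. Let $v\in\mc H$ and $E\in L^2$ satisfy
\begin{equation}\label{var}
\int(\nabla^2v,\nabla^2\tilde v)\,dV=\int E^{ij}\tilde v_{;ij}\,dV\qquad\text{for all }\tilde v\in\mc H .
\end{equation}
Then for every cell $Q_{i_0j_0}$,
$$\int_{Q_{i_0j_0}}|\nabla^2v|^2dV\le C\sum_{i,j}e^{-\lambda|i-i_0|-\lambda|j-j_0|}\int_{Q_{ij}}|E|^2dV .$$
\end{lemma}

\begin{proof}
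Let $s(t)$ be a smooth function with $|s-j|\le2$ on $\Sigma_j$ and with bounded derivatives in the charts. Put
$$\Omega=\exp\Big(-\lambda\sqrt{1+(s-j_0)^2}-\lambda\sqrt{1+(i_0+\log_2\rho)^2}\Big).$$
Then $\sqrt\rho\,|d\Omega|+\rho|\nabla^2\Omega|\le C\lambda\Omega$.

Let $a_{ij}$ be the root mean square of $|\nabla^2v|$ on $Q_{ij}''$. Let $\ell_{ij}$ be given by \eqref{poinc}, and put $\ell_j=\ell_{0j}$. For $k\ge i$, the set $Q_{kj}'$ is bounded in the affine coordinates of $Q_{ij}$. So on $Q_{kj}'$,
$$\langle\ell_{i+1,j}-\ell_{ij}\rangle\le C2^{k-i}(a_{ij}+a_{i+1,j}).$$
Hence the root mean square of $\langle v-\ell_j\rangle$ on $Q_{kj}'$ is at most $C\sum_{i\le k}2^{k-i}a_{ij}$. The $\Omega\,dV$-measure of $Q_{kj}'$ is at most $C2^{-(3-C\lambda)(k-i)}$ times that of $Q_{ij}'$. Since $3/2>1$, Young's inequality gives, for small $\lambda$,
\begin{equation}\label{slab}
\sum_j\int_{\Sigma_j\cup\Sigma_{j+1}}\Omega\langle v-\ell_j\rangle^2dV\le C\int\Omega|\nabla^2v|^2dV .
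\end{equation}

Let $\chi_j(t)$ be a partition of unity with $\chi_j$ supported in $\Sigma_j\cup\Sigma_{j+1}$ and with bounded derivatives in the charts. Let $\Omega_j$ be a value of $\Omega$ on $Q_{0j}$. Define affine functions by $\tilde\ell_0=0$ and $\tilde\ell_{j+1}-\tilde\ell_j=\Omega_j(\ell_{j+1}-\ell_j)$, and set
$$\tilde v=\sum_j\chi_j\big(\Omega(v-\ell_j)+\tilde\ell_j\big).$$
On $\Sigma_0$ we have $\tilde v=\Omega(v-\ell_0)$. On $\Sigma_{j+1}$ we have
$$\tilde v=\Omega(v-\ell_j)+\tilde\ell_j+\chi_{j+1}(\Omega_j-\Omega)(\ell_{j+1}-\ell_j).$$
So on $Q_{k,j+1}$,
$$|\nabla^2\tilde v-\Omega\nabla^2v|\le C\lambda\Omega\Big(\langle v-\ell_j\rangle+(k+1)e^{C\lambda k}2^k(a_{0j}+a_{0,j+1})\Big).$$
The series $\sum(k+1)^2e^{C\lambda k}2^{-k}$ converges for small $\lambda$. Together with \eqref{slab} this gives
$$\int\Omega^{-1}|\nabla^2\tilde v-\Omega\nabla^2v|^2dV\le C\lambda^2\int\Omega|\nabla^2v|^2dV .$$
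In particular $\tilde v\in\mc H$, because $\Omega\le1$. Insert $\tilde v$ in \eqref{var} and fix $\lambda$ small. We obtain $\int\Omega|\nabla^2v|^2dV\le C\int\Omega|E|^2dV$.
\end{proof}

Put $w_Q=\sup_Qw$ and define
$$\|v\|=\sup_Q\frac{[v]_Q}{w_Q},\qquad\|(G,E)\|=\sup_Q\frac{|G|_Q+\sup_Q|E|}{w_Q}.$$

\begin{lemma}\label{inverse}
Fix $\eta\le\min(1/10,\lambda/12)$, and let $c$ be small. For each pair with $G=\operatorname{div}^2E$ and $\|(G,E)\|<\infty$, there is a solution of $\mc Pv=G$, depending linearly on the pair, with $\|v\|\le C\|(G,E)\|$.
\end{lemma}

\begin{proof}
The tensor $E$ is bounded, so \eqref{var} has a unique solution $v\in\mc H$. It satisfies $\mc Pv=G$ on the lifts. The integral $\int_{Q_{ij}}w^2dV$ is comparable to
$$2^{-6\eta i}\,\delta(t_j)^{3-6\eta}\,d_j .$$
By \eqref{slow} and the choice of $\eta$, its ratio for two cells $Q_{ij}$ and $Q_{i_0j_0}$ is at most $Ce^{\lambda(|i-i_0|+|j-j_0|)/2}$. So Lemma \ref{agmon} bounds the root mean square of $|\nabla^2v|$ on every cell $Q$ by $Cw_Q\|(G,E)\|$. The lemma follows from \eqref{poinc} and the interior Schauder estimates on the lifts.
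\end{proof}

\subsection{The nonlinear term}
Write $\mc S(u_1+v)=\mc S(u_1)+\mc Pv+\mc Q(v)$, and put
$$E(v)^{ij}=u_1^{ij}-u_1^{ik}u_1^{jl}v_{kl}-(u_1+v)^{ij}.$$

\begin{lemma}\label{quad}
If $\|v\|$ and $\|\tilde v\|$ are smaller than a fixed constant, then $\mc Q(v)=\operatorname{div}^2E(v)$ and
$$\big\|\big(\mc Q(v)-\mc Q(\tilde v),\,E(v)-E(\tilde v)\big)\big\|\le C(\|v\|+\|\tilde v\|)\|v-\tilde v\| .$$
\end{lemma}

\begin{proof}
The bound for $E$ is pointwise algebra. Since $w\le1$, for $\mc Q$ it suffices to show that the scalar curvature of a potential of the form \eqref{chart} is a smooth function of $h\in C^{4,1/2}$ with values in $C^{1/2}$.

We use the elementary properties of radial functions. If an invariant function $\chi$ is $C^{k,1/2}$ on the lift, with $k\ge2$, then $\chi_i$ and $y_i\chi_{ii}$ are $C^{k-2,1/2}$, and $y_i\chi_i$ is $C^{k-1,1/2}$. Here subscripts denote $y$-derivatives, with no summation. Also $y_1y_2h_{12}^2=|\p_{\zeta_1}\p_{\zeta_2}h|^2$. Hence
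$$\Gamma=(1+y_1h_{11})(1+y_2h_{22})-y_1y_2h_{12}^2\in C^{2,1/2}.$$
The entries of the inverse Hessian are
$$y_1\frac{1+y_2h_{22}}\Gamma,\qquad-y_1y_2\frac{h_{12}}\Gamma,\qquad y_2\frac{1+y_1h_{11}}\Gamma .$$
Each diagonal entry is $y_i\chi$, with $\chi\in C^{2,1/2}$ and $\chi=1$ on $y_i=0$. It enters the curvature through $y_i\chi_{ii}$, $\chi_i$ and $\chi$, and also through $(1-\chi)/y_1$ when $i=1$ and $y_1=\tau/\rho_Q$. The mixed entry enters through $(y_1\p_1)^k(y_2\p_2)^l(h_{12}/\Gamma)$ with $k,l\le1$. All these terms lie in $C^{1/2}$ and depend smoothly on $h$.

The same formulas give $|E(v)^{ij}|\le Cy_iy_j$ in the chart. So integration by parts produces no boundary terms, and $\mc Q(v)=\operatorname{div}^2E(v)$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{S7}

Fix $\eta$ as in Lemma \ref{inverse}. Since $\rho(\mc S(u_1)-A)=R/(\tau p)$, Lemmas \ref{err} and \ref{div} give
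$$\|(\mc S(u_1)-A,\,E_0)\|\to0\qquad\text{as }c\to0,$$
uniformly in $r$ and the $k_j$. By Lemmas \ref{inverse} and \ref{quad}, for small $c$ the map
$$v\mapsto-\mc P^{-1}\big(\mc S(u_1)-A+\mc Q(v),\ E_0+E(v)\big)$$
is a contraction of a small ball in the norm $\|\cdot\|$. Its fixed point gives $u=u_1+v$ with
$$\mc S(u)=A,\qquad\tfrac12\nabla^2u_1\le\nabla^2u\le2\nabla^2u_1 .$$
We now fix $c=1/N$ and allow constants to depend on $\Delta$.

The metric defined by \eqref{lift} is smooth on $M\setminus Z$. Indeed, by the proof of Lemma \ref{quad}, the toric holomorphic coordinates and the logarithm of the volume density are $C^{2,1/2}$. In these coordinates the metric is $C^{1,1/2}$. The scalar curvature equation is a Poisson equation for the logarithm of the density, coupled with a complex Monge-Amp\`ere equation, and the Schauder estimates give smoothness. The metric is extremal, since $A$ is affine.

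By \eqref{metric}, $u_x\to-\infty$ as $x\to0$ for each fixed $\tau$. So the gradient of \eqref{lift} maps $\Delta$ onto $\mathbb R^n$, and the Legendre transformation identifies the complex manifold with the toric variety $M\setminus Z$.

\smallskip
{\bf Proof of (2).} We have $\rho\,dt=dx-t\,d\tau$ and $x\le Ct\rho$. By \eqref{metric}, the Hessian of \eqref{lift} is therefore at most $C\operatorname{dist}(\cdot,\p\Delta)^{-2}I$. So the potential grows at most logarithmically, and it has finite energy.

Consider the invariant curve given by the edge $\xi_1=\xi_2=z_1=\dots=z_r=0$. On this edge $\rho=\delta\le Ct^\nu$. By \eqref{metric}, the path along it from $t=1/2$ to $Z$ has length at most
$$C\int_0^{1/2}t^{\nu/2-1}\,dt<\infty .$$

\smallskip
{\bf Proof of (1).} Put $V_k=1-\vartheta(kt)$ for large $k$. This function equals $1$ near $F$. By \eqref{hess} and \eqref{metric}, $|u^{ij}(V_k)_{;ij}|\le C\rho^{-1}1_{\{t\le2/k\}}$, and the integral of the right side tends to zero. So the potential \eqref{lift} is admissible, and it satisfies \eqref{ibp} by Lemma \ref{adm}. Lemma \ref{stab} shows that $(\Delta,F)$ is uniformly relatively $K$-polystable.

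\smallskip
{\bf Proof of (3).} A complete toric extremal metric of finite energy would have an admissible potential, by Lemma \ref{complete}. By Lemma \ref{adm}, this potential would differ from \eqref{lift} by an affine function. This contradicts (2).

\smallskip
Finally, the choice of $N$ did not depend on $r$ or on the $k_j$. For large $r$, Lemma \ref{par} provides $k_j$ for which $e$ is rational. A multiple of $\Delta$ is then a lattice polytope, and (1)--(3) are invariant under scaling. \qed

\end{document}
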